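\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Stab}{\operatorname{Stab}}

\title[KMS states for infinite higher-rank graphs]{KMS states on the $C^*$-algebras of infinite higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L30, 46L55}

\begin{document}

\begin{abstract}
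We describe the KMS states and weights on the Toeplitz algebra of an arbitrary finitely aligned $k$-graph, for every generalised gauge dynamics and every real inverse temperature. The extreme ones are given by an explicit formula whose ingredients are a set of colours, a minimal harmonic vector for those colours, and a character of a group of periods attached to the vector. For strongly connected graphs we find the exact range of inverse temperatures, and we show that in the recurrent case the group of periods is the periodicity group of the graph. Without recurrence this fails as badly as it can: subject to two necessary conditions, the group can be any prescribed function of the inverse temperature, even when the graph algebra is simple.
\end{abstract}

\maketitle

\section{Introduction}

The Toeplitz algebra $\T C^*(\Lambda)$ of a $k$-graph $\Lambda$ carries a gauge action of $\TT^k$, and each vector $\rr\in\RR^k$ turns this action into a dynamics. An Huef, Laca, Raeburn and Sims studied the resulting KMS states for finite graphs \cite{aHLRS}. At large inverse temperatures they found that all KMS states are gauge-invariant, with one extreme state for each vertex. Under hypotheses of irreducibility and rational independence, they also found a preferred dynamics with a unique KMS state at its critical inverse temperature. These hypotheses have since been removed. For a strongly connected finite graph, the critical KMS states correspond to the states of $C^*(\Per\Lambda)$, where $\Per\Lambda$ is the group of periods of the infinite-path space \cite{aHLRS2}; see \cite{FGLP} for generalised gauge dynamics. Reducible graphs were considered in \cite{aHKR,FaHR}, and Christensen then classified the KMS states for all finite $k$-graphs and all $\rr$ \cite{C2}.

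Less is known when the graph is infinite. For $k=1$ there is a detailed theory due to Thomsen \cite{Th}. For general $k$, the work of Afsar, Larsen and Neshveyev on product systems describes the gauge-invariant KMS states, and all the KMS states in the region where the partition function converges \cite{ALN}. In addition, the groupoid results of Neshveyev and Christensen reduce the study of the other KMS states to that of ergodic measures and their isotropy groups \cite{N,C1,C3}. This leaves the problems of finding the measures and the groups from the graph, and of deciding how much of the finite theory survives.

Here we address these problems for all finitely aligned $k$-graphs, all generalised gauge dynamics and all $\beta\in\RR$. The extreme KMS$_\beta$ weights are parametrised by triples $(I,\epsilon,\chi)$, in which $I$ is a set of colours, $\epsilon$ is an extreme harmonic vector for the vertex matrices of those colours, and $\chi$ is a character of a group $\Per(\epsilon)\subset\ZZ^k$. Both the group and the values of the weight are obtained by counting paths (Theorem~\ref{main}). The vectors $\epsilon$ are minimal harmonic vectors for a single matrix (Proposition~\ref{onematrix}), so finding them is a classical Martin-boundary problem, as it is for $k=1$. We do not try to simplify that problem further.

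In \S\ref{sec:critical} we consider strongly connected graphs. For $\rr\in(0,\infty)^k$ and any vertex $v$, we show that $\T C^*(\Lambda)$ has a nonzero KMS$_\beta$ weight if and only if
\[
\beta\geq\sup_{n\neq0}\frac{\ln|v\Lambda^nv|}{\rr\cdot n}.
\]
A row-finite graph can have a continuum of preferred dynamics, each with a KMS weight on $C^*(\Lambda)$. Under a recurrence hypothesis, which always holds for the preferred dynamics of a finite graph, the normalised KMS weights correspond to the states of $C^*(\Per\Lambda)$ (Theorem~\ref{critical} and Corollary~\ref{range}).

One would like to drop recurrence, and conclude that a strongly connected aperiodic graph has only gauge-invariant KMS states. In \S\ref{sec:breaking} we show that this is false, and we determine exactly what can happen instead. For $\beta\neq0$ the periods must be orthogonal to $\rr$, and the set of $\beta$ at which a given period occurs must be an $F_\sigma$ set. Every family of groups $(H_\beta)_{\beta>\beta_0}$ which meets these two conditions is realised by a strongly connected graph with simple $C^*$-algebra (Theorem~\ref{realise}).

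Our starting point is Neshveyev's theorem. The passage from an ergodic measure to the characters of its isotropy group is due to Christensen \cite[Theorem~5.2]{C1}, \cite{C3}, and the decomposition of a vector according to sets of colours comes from \cite[Proposition~3.2]{C2} (see also \cite{Kak} and \cite[\S10]{ALN}). We include short proofs of the versions we need. The new contributions are the description of the parameters for infinite graphs, and the results of \S\ref{sec:critical} and \S\ref{sec:breaking} for infinite graphs of rank $k\geq2$.

\section{Background}

\subsection{Higher-rank graphs and their algebras}
Throughout, $\Lambda$ is a countable $k$-graph \cite{KP} which is \emph{finitely aligned}: the sets
\[
\Lambda^{\min}(\mu,\nu)=\{(\eta,\zeta):\mu\eta=\nu\zeta,\ d(\mu\eta)=d(\mu)\vee d(\nu)\}
\]
are finite. Such a set is nonempty exactly when $\mu$ and $\nu$ have a common extension. We allow sources, sinks and infinite receivers. For a set of colours $I\subset\{1,\dots,k\}$, \emph{we always write $J$ for the complement of $I$}. We write $\NN^I$ and $\ZZ^I$ for the vectors supported in $I$, and put $e_I=\sum_{i\in I}e_i$, $\Lambda_I=d^{-1}(\NN^I)$, $\one=(1,\dots,1)$ and $|n|=\sum_in_i$.

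The Toeplitz algebra $\T C^*(\Lambda)$ of \cite{RS} is universal for partial isometries $t_\lambda$ such that the $q_v:=t_v$ are mutually orthogonal projections, $t_\lambda t_\mu=t_{\lambda\mu}$ when $s(\lambda)=r(\mu)$, and $t_\mu^*t_\nu=\sum_{(\eta,\zeta)\in\Lambda^{\min}(\mu,\nu)}t_\eta t_\zeta^*$. The elements $t_\mu t_\nu^*$ with $s(\mu)=s(\nu)$ span a dense $*$-subalgebra $\A$. When $\Lambda$ is row-finite with no sources, $C^*(\Lambda)$ is the quotient by the ideal generated by the gap projections $q_v-\sum_{e\in v\Lambda^{e_i}}t_et_e^*$.

\subsection{KMS weights}
A functor $c:\Lambda\to\RR$ gives a \emph{generalised gauge dynamics} $\alpha$ with $\alpha_t(t_\lambda)=e^{itc(\lambda)}t_\lambda$. The dynamics in \cite{aHLRS} have $c(\lambda)=\rr\cdot d(\lambda)$. Fix $c$ and $\beta\in\RR$, and put
\[
w(\lambda)=e^{-\beta c(\lambda)},\qquad B^n(u,v)=\sum_{\lambda\in u\Lambda^nv}w(\lambda)\in[0,\infty],\qquad B_i=B^{e_i}.
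\]
The factorisation property gives $B^nB^{n'}=B^{n+n'}$, with the convention $0\cdot\infty=0$.

By a \emph{KMS$_\beta$ weight} we mean a linear functional $\phi$ on $\A$ such that $\phi(a^*a)\geq0$ and $\phi(ab)=\phi(b\alpha_{i\beta}(a))$ for all $a,b\in\A$. This depends on $c$ and $\beta$ only through $w$. For $\beta=0$ we obtain all the traces, whether or not they are $\alpha$-invariant. We need only this algebraic notion, and refer to \cite{C3} for lower semicontinuous weights. A nonzero element of a convex cone is \emph{extreme} if its only summands in the cone are its multiples.

The \emph{vertex vector} of $\phi$ is given by $m^\phi(v)=\phi(q_v)$. We have $\phi(t_\lambda t_\lambda^*)=w(\lambda)m^\phi(s(\lambda))$, and the Cauchy-Schwarz inequality shows that $m^\phi=0$ only if $\phi=0$. The KMS$_\beta$ states are the weights with $\sum_vm^\phi(v)=1$. Indeed, the GNS construction for such a weight gives a Toeplitz-Cuntz-Krieger family, and the sum of the classes of the $q_v$ is a unit vector which implements $\phi$.

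Suppose that $\Lambda$ is row-finite with no sources. For a gap projection $p$ we have $\phi(apb)=\phi(pb\alpha_{i\beta}(a))$, which is zero if $\phi(p)=0$. Thus
\begin{equation}\label{CK}
\text{$\phi$ factors through $C^*(\Lambda)$}\iff B_im^\phi=m^\phi\text{ for all $i$.}
\end{equation}

\subsection{The path space}
Let $W$ be the set of all finite and infinite paths $x$, with degrees $d(x)\in(\NN\cup\{\infty\})^k$. We write $Z(\lambda)$ for the set of paths which begin with $\lambda$, and $\sigma^p$ for the shift on $\{x:d(x)\geq p\}$. The cylinders $Z(\lambda)$ generate the Borel sets of $W$. By \cite{FMY,Y},
\[
\G=\{(x,p-q,y):p\leq d(x),\ q\leq d(y),\ \sigma^px=\sigma^qy\}
\]
is a second-countable locally compact Hausdorff \'etale groupoid, and there is an isomorphism $\T C^*(\Lambda)\cong C^*(\G)$ taking $t_\mu t_\nu^*$ to the indicator function of $\{(\mu y,d(\mu)-d(\nu),\nu y):y\in Z(s(\mu))\}$. The dynamics comes from the cocycle which equals $c(\mu)-c(\nu)$ on this set. The isotropy group at $x$ is
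\[
\Per(x)=\{p-q:p,q\leq d(x),\ \sigma^px=\sigma^qx\}\subset\ZZ^k,
\]
and $\Per(\lambda x)=\Per(x)$. We write $U_g$ for the generators of a group $C^*$-algebra, and put
\[
X(\mu,\nu)=\{x\in W:x=\mu y=\nu y\text{ for some }y\}.
\]

A Borel measure $M$ on $W$ is \emph{conformal} if it is finite on each $Z(v)$ and $M(\lambda Y)=w(\lambda)M(Y)$ for Borel $Y\subset Z(s(\lambda))$. A set $Y$ is \emph{invariant} if $\lambda x\in Y\Leftrightarrow x\in Y$, and $M$ is \emph{ergodic} if it is nonzero and invariant Borel sets are null or conull. The saturation of a null set is null. So when $M$ is ergodic, a measurable function which satisfies $f(\lambda x)=f(x)$ almost everywhere for each $\lambda$ is almost everywhere constant.

\begin{prop}[Neshveyev]\label{nesh}
Consider pairs $(M,(\tau_x))$ in which $M$ is a conformal measure and $(\tau_x)$ is a measurable field of states on the algebras $C^*(\Per(x))$, defined up to null sets, such that $\tau_{\lambda x}=\tau_x$ for almost all $x$ and all $\lambda\in\Lambda r(x)$. The formula
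\begin{equation}\label{neshformula}
\phi(t_\mu t_\nu^*)=\int_{X(\mu,\nu)}\tau_x(U_{d(\mu)-d(\nu)})\,dM(x)
\end{equation}
gives a bijection from these pairs onto the KMS$_\beta$ weights.
\end{prop}

\begin{proof}
For states, probability measures and $\beta\neq0$, this is \cite[Theorem~1.3]{N} applied to $\G$; the third condition in that theorem is redundant when $\beta\neq0$. We reduce to this case.

A function $h:\Lambda^0\to(0,\infty)$ defines a multiplier $\sum_vh(v)q_v$ of $\A$, which we also call $h$. Put $w^h(\lambda)=h(r(\lambda))w(\lambda)h(s(\lambda))^{-1}$. If $\phi$ is a KMS weight for $w$, then $\phi^h(a):=\phi(h^{1/2}ah^{1/2})=\phi(ha)$ is positive and satisfies $\phi^h(ab)=\phi^h(bh\alpha_{i\beta}(a)h^{-1})$. So $\phi\mapsto\phi^h$ is a bijection from the KMS weights for $w$ onto those for $w^h$. Likewise $M\mapsto(h\circ r)M$ is a bijection between the conformal measures, and the two bijections respect \eqref{neshformula}. Given a nonzero $\phi$ or $M$, we can choose $h$ to make the total mass $1$, and then apply Neshveyev's theorem to the functor $-\ln w^h$ at inverse temperature $1$.
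\end{proof}

\section{Subinvariant vectors and conformal measures}

A vector $m:\Lambda^0\to[0,\infty)$ is \emph{subinvariant} if $B_im\leq m$ for all $i$ and
\[
\prod_{i\in K}(1-B_i)m\geq0\quad\text{for all }K\subset\{1,\dots,k\}.
\]
The first condition ensures that the $B_i$ act as commuting linear operators on the space of vectors bounded by a multiple of $m$, so the second makes sense. A vector $\epsilon:\Lambda^0\to[0,\infty)$ is \emph{$I$-harmonic} if $B_i\epsilon=\epsilon$ for $i\in I$. It is then \emph{admissible} if every entry of
\[
G_J\epsilon:=\sum_{n\in\NN^J}B^n\epsilon
\]
is finite. Let $W_I$ be the set of paths whose degree is infinite in precisely the coordinates in $I$, and let $\Lambda_I^\infty=\{x\in W_I:d(x)_j=0\text{ for }j\in J\}$.

\begin{prop}\label{measures}
\begin{enumerate}
\item[(a)] The formula $m(v)=M(Z(v))$ gives an additive bijection between conformal measures $M$ and subinvariant vectors $m$. We write $M_m$ for the measure associated to $m$.
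\item[(b)] The subinvariant vectors are the sums $\sum_IG_J\epsilon_I$ in which each $\epsilon_I$ is an admissible $I$-harmonic vector, and the $\epsilon_I$ are unique. If $m=G_J\epsilon$ for one such vector $\epsilon$, then $M_m$ is concentrated on $W_I$, and $M_m(\lambda\Lambda_I^\infty)=w(\lambda)\epsilon(s(\lambda))$ for all $\lambda\in\Lambda$.
\item[(c)] A subinvariant vector $m$ is extreme if and only if $M_m$ is ergodic, and if and only if $m=G_J\epsilon$ for some $I$ and some extreme $I$-harmonic vector $\epsilon$ which is admissible.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{measures}\,(a)]
Let $M$ be conformal. The set $\{x\in Z(\lambda):d(x)\geq d(\lambda)+n\}$ is the disjoint union of the $Z(\lambda\eta)$ for $\eta\in s(\lambda)\Lambda^n$, and so has measure $w(\lambda)(B^nm)(s(\lambda))$. Thus $B_im\leq m$, and inclusion-exclusion gives
\begin{equation}\label{atoms}
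M\{x\in Z(\lambda):d(x)_j=d(\lambda)_j\text{ for }j\in K\}=w(\lambda)\Big(\prod_{j\in K}(1-B_j)m\Big)(s(\lambda)).
\end{equation}
Hence $m$ is subinvariant. The truncations $x\mapsto x(0,d(x)\wedge N\one)$ identify $W$ with the inverse limit of the countable sets $\Lambda^{\leq N}=\{\lambda:d(\lambda)\leq N\one\}$. The fibre over $\lambda\in\Lambda^{\leq N}$ is the set in \eqref{atoms} with $K=\{j:d(\lambda)_j<N\}$. So $m$ determines $M$.

Now let $m$ be subinvariant, and give $\lambda\in\Lambda^{\leq N}$ the mass on the right of \eqref{atoms} for this $K$. The elements of $\Lambda^{\leq N+1}$ which truncate to $\lambda$ are the $\lambda\eta$ with $d(\eta)=e_L$ and $L\cap K=\emptyset$. Their total mass is
\[
w(\lambda)\Big(\sum_{L\cap K=\emptyset}B^{e_L}\prod_{j\notin L}(1-B_j)m\Big)(s(\lambda))=w(\lambda)\Big(\prod_{j\in K}(1-B_j)m\Big)(s(\lambda)).
\]
So the masses are consistent, and Kolmogorov's theorem, applied on each $Z(v)$, gives a measure $M$. For $\lambda\in\Lambda^{\leq N}$ and $N_i=N-d(\lambda)_i$, summing over the extensions of $\lambda$ in $\Lambda^{\leq N}$ gives
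\[
M(Z(\lambda))=w(\lambda)\Big(\prod_{i=1}^k\Big(B_i^{N_i}+\sum_{a<N_i}B_i^a(1-B_i)\Big)m\Big)(s(\lambda))=w(\lambda)m(s(\lambda)).
\]
Thus the finite measures $Y\mapsto M(\lambda Y)$ and $Y\mapsto w(\lambda)M(Y)$ on $Z(s(\lambda))$ agree on cylinders. The intersection of two cylinders is a finite disjoint union of cylinders, so the two measures are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{measures}\,(b) and (c)]
Given $m$, put $\epsilon_I(v)=M_m(Z(v)\cap\Lambda_I^\infty)$. We have disjoint unions
\[
\Lambda_I^\infty=\bigsqcup_{e\in\Lambda^{e_i}}e\Lambda_I^\infty\quad(i\in I),\qquad W_I=\bigsqcup_{\lambda\in\Lambda_J}\lambda\Lambda_I^\infty.
\]
The first shows that $\epsilon_I$ is $I$-harmonic, and the second that $M_m(Z(v)\cap W_I)=(G_J\epsilon_I)(v)$. Summing over $I$ gives the decomposition.

Conversely, let $\epsilon$ be $I$-harmonic and admissible, and put $m=G_J\epsilon$. Then $B_im=m$ for $i\in I$, and $\prod_{j\in K}(1-B_j)m=G_{J\setminus K}\epsilon$ for $K\subset J$. So $m$ is subinvariant. The measure of $\{x\in Z(v):d(x)_i\geq N\}$ is $(B_i^Nm)(v)$. This equals $m(v)$ when $i\in I$, and is a tail of a convergent series when $i\in J$. Hence $M_m$ is concentrated on $W_I$, and \eqref{atoms} with $K=J$ gives $M_m(Z(v)\cap\Lambda_I^\infty)=\epsilon(v)$. Conformality gives the formula in (b), and uniqueness follows because the $W_I$ are disjoint.

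The restriction of a conformal measure to an invariant set is conformal, so $M_m$ is ergodic if $m$ is extreme. If $M_m$ is ergodic and dominates a conformal measure, then the Radon-Nikodym derivative is almost invariant and hence constant; so $m$ is extreme. The remaining equivalence follows from (b), because every $I$-harmonic summand of an admissible vector is admissible.
\end{proof}

Taking the canonical traces for the $\tau_x$ in \eqref{neshformula} shows that each subinvariant $m$ is the vertex vector of a KMS$_\beta$ weight $\psi_m$ such that
\begin{equation}\label{psi}
\psi_m(t_\mu t_\nu^*)=\delta_{\mu,\nu}w(\mu)m(s(\mu)).
\end{equation}
These are all the gauge-invariant KMS$_\beta$ weights, because $t_\nu^*t_\mu=\delta_{\mu,\nu}q_{s(\mu)}$ when $d(\mu)=d(\nu)$.

The extreme $\emptyset$-harmonic vectors are the multiples of the point masses $\delta_v$. For other $I$, an argument of Choquet-Deny type reduces the search to a single matrix. An \emph{$I$-average} is a matrix $P=\sum_{i\in I}a_iB_i$ with $a_i>0$ and $\sum_ia_i=1$.

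\begin{prop}\label{onematrix}
Let $P$ be an $I$-average. A vector $\epsilon$ is an extreme $I$-harmonic vector if and only if it is extreme in the cone $\{f\geq0:Pf=f\}$ and satisfies $B_i\epsilon\leq\epsilon$ for $i\in I$.
\end{prop}

\begin{proof}
If $P\epsilon=\epsilon$ and $B_i\epsilon\leq\epsilon$ for $i\in I$, then $\epsilon$ is $I$-harmonic. So it suffices to show that if $\epsilon$ is $I$-harmonic, $0\leq f\leq\epsilon$ and $Pf=f$, then $f$ is $I$-harmonic. Let $p_N$ be the multinomial distribution on $\{n\in\NN^I:|n|=N\}$ with parameters $a_i$, so that $P^N=\sum_np_N(n)B^n$. Since $p_{N-1}(n-e_i)=p_N(n)n_i/(Na_i)$ and $0\leq B^nf\leq\epsilon$, we have
\[
|B_if-f|=|B_iP^{N-1}f-P^Nf|\leq\sum_np_N(n)\Big|\frac{n_i}{Na_i}-1\Big|\,\epsilon\leq(Na_i)^{-1/2}\epsilon,
\]
where the last step uses the variance of the binomial distribution. Now let $N\to\infty$.
\end{proof}

\section{KMS states on the Toeplitz algebra}

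Let $\epsilon$ be an admissible $I$-harmonic vector, and suppose that $s(\mu)=s(\nu)$. For $N\in\NN$, consider the set of paths
\[
S_N(\mu,\nu)=\{\lambda\in s(\mu)\Lambda:d(\lambda)_i=N\text{ for }i\in I,\ \Lambda^{\min}(\mu\lambda,\nu\lambda)\neq\emptyset\}.
\]
If $d(\mu)-d(\nu)\in\ZZ^I$, we define
\begin{equation}\label{kappa}
\kappa_\epsilon(\mu,\nu)=\inf_N\sum_{\lambda\in S_N(\mu,\nu)}w(\mu\lambda)\epsilon(s(\lambda)),
\end{equation}
and otherwise we put $\kappa_\epsilon(\mu,\nu)=0$. Finally, we set
\[
\Per(\epsilon)=\{d(\mu)-d(\nu):\kappa_\epsilon(\mu,\nu)>0\}.
\]

\begin{thm}\label{main}
Let $\Lambda$ be a finitely aligned $k$-graph, $c:\Lambda\to\RR$ a functor and $\beta\in\RR$. In \textup{(a)} and \textup{(b)}, let $\epsilon$ be an extreme $I$-harmonic vector which is admissible, and put $m=G_J\epsilon$.
\begin{enumerate}
\item[(a)] The set $\Per(\epsilon)$ is a subgroup of $\ZZ^I$, and $\Per(x)=\Per(\epsilon)$ for $M_m$-almost all $x$. If $\kappa_\epsilon(\mu,\nu)>0$, then $w(\mu)=w(\nu)$.
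\item[(b)] There is an affine bijection $\tau\mapsto\phi_{\epsilon,\tau}$ from the states of $C^*(\Per(\epsilon))$ onto the KMS$_\beta$ weights with vertex vector $m$, such that
\[
\phi_{\epsilon,\tau}(t_\mu t_\nu^*)=\begin{cases}\tau(U_{d(\mu)-d(\nu)})\,\kappa_\epsilon(\mu,\nu)&\text{if }d(\mu)-d(\nu)\in\Per(\epsilon)\\0&\text{otherwise.}\end{cases}
\]
\item[(c)] The map $(I,\epsilon,\chi)\mapsto\phi_{\epsilon,\chi}$, with $I$ and $\epsilon$ as above and $\chi$ a character of $\Per(\epsilon)$, is a bijection onto the extreme KMS$_\beta$ weights. The extreme KMS$_\beta$ states are those for which
\[
\sum_{v\in\Lambda^0}\epsilon(v)\sum_{\lambda\in\Lambda_Jv}w(\lambda)=1.
\]
If $\Lambda$ is row-finite with no sources, then $\phi_{\epsilon,\chi}$ factors through $C^*(\Lambda)$ if and only if $I=\{1,\dots,k\}$.
\end{enumerate}
\end{thm}

The link between \eqref{kappa} and Proposition~\ref{nesh} is the following lemma.

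\begin{lem}\label{fixed}
We have $\kappa_\epsilon(\mu,\nu)=M_m(X(\mu,\nu))$.
\end{lem}

\begin{proof}
The measure $M_m$ is concentrated on $W_I$. If $y\in W_I$ and $\mu y=\nu y$, then comparing the finite coordinates of the degrees gives $d(\mu)-d(\nu)\in\ZZ^I$. So both sides vanish unless this holds, and we assume that it does.

For $y\in W_I\cap Z(s(\mu))$, let $y_N$ be the initial segment whose degree is $N$ in the coordinates in $I$, and agrees with $d(y)$ in the others. Let $Y_N=\{y:y_N\in S_N(\mu,\nu)\}$. These sets decrease with $N$, and $\mu y=\nu y$ implies that $y$ belongs to all of them. Conversely, suppose that $y\in\bigcap_NY_N$. Then $d(\mu y)=d(\nu y)$. Given $n\in\NN^k$ with $n\leq d(\mu y)$, the paths $\mu y_N$ and $\nu y_N$ have degree at least $n$ for large $N$. Since they have a common extension, $(\mu y)(0,n)=(\nu y)(0,n)$. Thus $\mu y=\nu y$.

We deduce that $X(\mu,\nu)\cap W_I=\bigcap_N\mu Y_N$. The set $\mu Y_N$ is the disjoint union of the $\mu\lambda\Lambda_I^\infty$ for $\lambda\in S_N(\mu,\nu)$, so by Proposition~\ref{measures}\,(b) its measure is the sum in \eqref{kappa}.
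\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) For $g\in\ZZ^k$, the set $\{x:g\in\Per(x)\}$ is the union of the countably many $X(\mu,\nu)$ with $d(\mu)-d(\nu)=g$. It is invariant, and hence null or conull by Proposition~\ref{measures}\,(c). By Lemma~\ref{fixed}, it is conull exactly when $g\in\Per(\epsilon)$. So $\Per(\epsilon)$ equals the group $\Per(x)$ for almost all $x$. With $Y=\{y:\mu y=\nu y\}$, we have $M_m(X(\mu,\nu))=w(\mu)M_m(Y)=w(\nu)M_m(Y)$, which gives the last assertion.

(b) By Propositions~\ref{nesh} and~\ref{measures}\,(a), the weights with vertex vector $m$ correspond to the invariant fields $(\tau_x)$ over $M_m$. By ergodicity, each function $x\mapsto\tau_x(U_g)$ with $g\in\Per(\epsilon)$ is almost everywhere constant. So the invariant fields are the constant ones, and Lemma~\ref{fixed} turns \eqref{neshformula} into the stated formula.

(c) Let $\phi$ be extreme, with associated pair $(M,(\tau_x))$. If an invariant set were neither null nor conull, then restricting $M$ to that set and to its complement would write $\phi$ as a sum of two non-proportional weights. So $M$ is ergodic. Proposition~\ref{measures} gives a unique pair $(I,\epsilon)$ with $m^\phi=G_J\epsilon$, and (b) implies that $\phi=\phi_{\epsilon,\chi}$ for a unique pure state, that is, a character.

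Conversely, suppose that $\phi_{\epsilon,\chi}=\phi'+\phi''$ with both summands nonzero. Since $G_J\epsilon$ is extreme, (b) gives $\phi'=t\phi_{\epsilon,\tau'}$ and $\phi''=(1-t)\phi_{\epsilon,\tau''}$ for some $t\in(0,1)$. Then $\chi=t\tau'+(1-t)\tau''$, and so $\tau'=\tau''=\chi$.

The displayed sum is $\sum_v(G_J\epsilon)(v)$. The last assertion follows from \eqref{CK}, because $B_j^NG_J\epsilon\to0$ for $j\in J$.
\end{proof}

\begin{rmk}
The KMS states form a face in the Choquet simplex of KMS states on the unitisation \cite[Theorem~5.3.30]{BR}, and so each is an integral of extreme ones. The rescaling in the proof of Proposition~\ref{nesh} transfers this to weights. Now suppose that $\Lambda$ is finite with vertex matrices $A_i$, that $c=\rr\cdot d$, and that $\beta\rr_i>\ln\rho(A_i)$ for all $i$. Then there are no nonzero $I$-harmonic vectors with $I\neq\emptyset$, and every $\delta_v$ is admissible. So Theorem~\ref{main} reduces to \cite[Theorems~5.1 and~6.1]{aHLRS}.
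\end{rmk}

\section{Recurrence and the critical inverse temperature}\label{sec:critical}

We say that $\Lambda$ is \emph{strongly connected} if $u\Lambda v\neq\emptyset$ for all $u,v\in\Lambda^0$ and each $\Lambda^{e_i}$ is nonempty. The factorisation property then implies that $\Lambda$ has no sources. As in \cite{aHLRS2}, we put
\[
\Per\Lambda=\{p-q:\sigma^px=\sigma^qx\text{ for all }x\in\Lambda^\infty\},
\]
where $\Lambda^\infty=W_{\{1,\dots,k\}}$. A vertex $v$ is \emph{recurrent} for a nonnegative matrix $P$ if $\sum_NP^N(v,v)=\infty$. For $k=1$, results like the following are in \cite{VJ,Th}.

\begin{thm}\label{critical}
Let $\Lambda$ be a strongly connected finitely aligned $k$-graph, and fix $v\in\Lambda^0$.
\begin{enumerate}
\item[(a)] There is a nonzero KMS$_\beta$ weight if and only if
\begin{equation}\label{loops}
B^n(v,v)\leq1\quad\text{for all }n\in\NN^k.
\end{equation}
\item[(b)] If \eqref{loops} holds and $\Lambda$ is row-finite, then there are a strictly positive vector $f$ and numbers $b_i\in(0,1]$ such that $B_if=b_if$ for all $i$.
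\item[(c)] Suppose that \eqref{loops} holds and that $v$ is recurrent for some $\{1,\dots,k\}$-average $P$. Then there is exactly one subinvariant vector $m$ with $m(v)=1$. It satisfies $B_im=m$ for all $i$, and $\Per(m)=\Per\Lambda$. Thus the KMS$_\beta$ weights with $\phi(q_v)=1$ are in affine bijection with the states of $C^*(\Per\Lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{critical}\,(a) and (b)]
Choose $\lambda_u\in v\Lambda u$ and $\lambda_u'\in u\Lambda v$ for each vertex $u$. Every $f\geq0$ with $B_if\leq f$ for all $i$ satisfies
\begin{equation}\label{harnack}
w(\lambda_u')f(v)\leq f(u)\leq w(\lambda_u)^{-1}f(v).
\end{equation}
So the vertex vector $m$ of a nonzero weight has $m(v)>0$, and $B^n(v,v)m(v)\leq m(v)$ gives \eqref{loops}.

Conversely, \eqref{loops} implies that $w(\lambda_u)B^n(u,v)\leq B^{n+d(\lambda_u)}(v,v)\leq1$. For $t\in[\frac12,1)$, put $w_t(\lambda)=t^{|d(\lambda)|}w(\lambda)$. Then $\sum_nt^{|n|}B^n(u,v)<\infty$ for all $u$, so $\delta_v$ is admissible for $w_t$ and $I=\emptyset$. By Proposition~\ref{measures}\,(b) there is a vector $m_t$ which is subinvariant for $w_t$ and has $m_t(v)=1$. Applying \eqref{harnack} to $w_t$ bounds each $m_t(u)$ uniformly in $t$, so $m_t$ converges pointwise along some sequence $t\to1$. The corresponding weights \eqref{psi} converge pointwise on $\A$, and the limit is a KMS weight for $w$ which takes the value $1$ at $q_v$. This proves (a).

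For (b), let $D_0=\{f\geq0:f(v)=1,\ B_if\leq f\text{ for all }i\}$. This convex set is nonempty by (a). The $B_i$ are continuous on $\RR^{\Lambda^0}$ because $\Lambda$ is row-finite, so \eqref{harnack} shows that $D_0$ is compact and consists of strictly positive vectors. Since the $B_i$ commute and $\Lambda$ has no sources, $\Phi_i(f)=B_if/(B_if)(v)$ defines continuous maps $D_0\to D_0$. By the Schauder-Tychonoff theorem $\Phi_1$ has a fixed point, so $D_1=\{f\in D_0:B_1f=b_1f\}$ is nonempty for some $b_1\in(0,1]$. The set $D_1$ is compact, convex and invariant under every $\Phi_i$. So we can repeat the argument with $\Phi_2,\dots,\Phi_k$.
\end{proof}

For part (c) we use a standard fact about recurrent matrices \cite{VJ}.

\begin{lem}\label{VJ}
Let $P$ be an irreducible nonnegative matrix with a recurrent vertex $v$. Then all finite vectors $f\geq0$ with $Pf\leq f$ satisfy $Pf=f$, and they are proportional to one another.
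\end{lem}

\begin{proof}
We have $\sum_NP^N(f-Pf)\leq f$, and $\sum_NP^N(v,u)=\infty$ for every $u$. So $Pf=f$. By irreducibility, $f(v)=0$ implies $f=0$. If $f$ and $f'$ are two such vectors with $f(v)=f'(v)$, then $f\wedge f'$ is a third. So $f-f\wedge f'$ is nonnegative, invariant and zero at $v$, and hence is zero. By symmetry, $f=f'$.
\end{proof}

The next result does not require $\Lambda$ to be strongly connected.

\begin{prop}\label{recper}
Let $\epsilon$ be an extreme $I$-harmonic vector which is admissible. Suppose that $\epsilon(v)>0$ and that $v$ is recurrent for an $I$-average $P$. Let $C$ be the strongly connected component of $v$ in $\Lambda_I$, and let $\Gamma$ be the $|I|$-graph $C\Lambda_IC$. Then $\Per(\epsilon)=\Per\Gamma$.
\end{prop}

\begin{proof}
Write $M=M_{G_J\epsilon}$, and let $P_C$ be the restriction of $P$ to $C\times C$. This matrix is irreducible, $v$ is recurrent for it, and $\epsilon>0$ on $C$. Lemma~\ref{VJ} gives $P_C\epsilon=\epsilon=P\epsilon$ on $C$. So $\epsilon(s(e))=0$ for every edge $e\in C\Lambda_I$ with $s(e)\notin C$. Factorising into edges, we see that every $\lambda\in C\Lambda_I$ with $\epsilon(s(\lambda))>0$ belongs to $\Gamma$. Hence almost every $x\in\Lambda_I^\infty\cap Z(v)$ lies in $\Gamma^\infty$. These paths have total measure $\epsilon(v)>0$, so $\Per\Gamma\subset\Per(\epsilon)$ by Theorem~\ref{main}\,(a).

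Now take $g\in\Per(\epsilon)$. There are $p,q\in\NN^I$ with $p-q=g$ such that $Y=\{x\in\Lambda_I^\infty:\sigma^px=\sigma^qx\}$ meets $Z(v)$ in a set of positive measure. Put $f(u)=M(Y\cap Z(u))$, so that $0\leq f\leq\epsilon$. For $n\in\NN^I$ we have $\sigma^n(Y)\subset Y$, and so
\begin{equation}\label{cover}
Y\cap Z(u)\subset\bigcup_{\eta\in u\Lambda^n}\eta\big(Y\cap Z(s(\eta))\big).
\end{equation}
Thus $f\leq B^nf$, and $P(\epsilon-f)\leq\epsilon-f$. By Lemma~\ref{VJ} there is $t>0$ such that $f=t\epsilon$ on $C$. The same equation holds wherever $\epsilon$ vanishes, and hence at $s(\eta)$ for every $\eta\in C\Lambda_I$.

Suppose that $\sigma^px\neq\sigma^qx$ for some $x\in\Gamma^\infty$. Then $x$ has an initial segment $\lambda\in\Gamma$ with $Z(\lambda)\cap Y=\emptyset$. With $u=r(\lambda)$ and $n=d(\lambda)$, we may omit the term $\eta=\lambda$ from \eqref{cover}. This gives
\[
t\epsilon(u)=f(u)\leq(B^nf)(u)-w(\lambda)f(s(\lambda))=t\epsilon(u)-tw(\lambda)\epsilon(s(\lambda)),
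\]
which is impossible. So $g\in\Per\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}\,(c)]
Part (a) gives a subinvariant $m$ with $m(v)=1$. Every subinvariant vector satisfies $Pm\leq m$, so Lemma~\ref{VJ} shows that $m$ is unique and that $Pm=m$. Since $B_im\leq m$, this forces $B_im=m$ for all $i$. Now apply Proposition~\ref{recper} with $I=\{1,\dots,k\}$, and then Theorem~\ref{main}\,(b).
\end{proof}

\begin{rmk}
If $\Lambda^0$ is finite and $I\neq\emptyset$, then the hypothesis of Proposition~\ref{recper} always holds for some $v$, because $\epsilon(u)^{-1}P(u,u')\epsilon(u')$ is a stochastic matrix on the finite support of $\epsilon$. So for every functor $c$, the groups in Theorem~\ref{main} are then periodicity groups of components, as they are for $c=\rr\cdot d$ in \cite{C2}.
\end{rmk}

To interpret Theorem~\ref{critical} for the dynamics of \cite{aHLRS}, we introduce the closed convex set
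\[
\Theta=\{\theta\in\RR^k:|v\Lambda^nv|\leq e^{\theta\cdot n}\text{ for all }n\in\NN^k\},
\]
which we order coordinatewise.

\begin{cor}\label{range}
Let $\Lambda$ be strongly connected and finitely aligned, and let $c=\rr\cdot d$ with $\rr\in\RR^k$.
\begin{enumerate}
\item[(a)] There is a nonzero KMS$_\beta$ weight on $\T C^*(\Lambda)$ if and only if $\beta\rr\in\Theta$. For $\rr\in(0,\infty)^k$, this means that $\beta\geq\sup_{n\neq0}(\rr\cdot n)^{-1}\ln|v\Lambda^nv|$.
\item[(b)] Every point of $\Theta$ dominates a minimal point. If $\Lambda$ is row-finite and $\beta\rr$ is minimal in $\Theta$, then $C^*(\Lambda)$ has a nonzero KMS$_\beta$ weight.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) restates Theorem~\ref{critical}\,(a). For (b), choose $n\geq\one$ with $v\Lambda^nv\neq\emptyset$. Then $\theta\cdot n\geq0$ on $\Theta$. So the points of $\Theta$ below a given one form a compact set, and we can minimise $\sum_i\theta_i$ there.

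Next, Theorem~\ref{critical}\,(b) gives a strictly positive $f$ and $\theta\leq\beta\rr$ such that the vertex matrices satisfy $A_if=e^{\theta_i}f$. Then $A^n(v,v)f(v)\leq e^{\theta\cdot n}f(v)$, so $\theta\in\Theta$. If $\beta\rr$ is minimal, then $\theta=\beta\rr$, and $\psi_f$ factors through $C^*(\Lambda)$ by \eqref{CK}.
\end{proof}

\begin{ex}
The proof shows that for row-finite $\Lambda$, the set $\Theta$ consists of the points which dominate the logarithm of a joint eigenvalue with a positive eigenvector. When $\Lambda$ is finite, the only minimal point is therefore $(\ln\rho(A_i))_i$, and it gives the preferred dynamics of \cite{aHLRS}. At this point Theorem~\ref{critical}\,(c) applies, and recovers \cite[Theorem~7.2]{aHLRS} and \cite[Theorem~7.1]{aHLRS2}.

By contrast, take a $2$-graph with $\Lambda^0=\ZZ$ and
\[
(A_1f)(j)=f(j+1)+2f(j-1),\qquad(A_2f)(j)=2f(j+1)+f(j-1).
\]
Since $2A_2-A_1$ is a multiple of the shift, the positive joint eigenvectors are the multiples of the $(e^{tj})_j$. So the minimal points of $\Theta$ form the arc $\big(\ln(e^t+2e^{-t}),\ln(2e^t+e^{-t})\big)$ for $|t|\leq\frac12\ln2$.
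\end{ex}

\section{Breaking the gauge symmetry}\label{sec:breaking}

In this section $c=\rr\cdot d$ for a fixed $\rr\in(0,\infty)^k$, and
\[
H=\{g\in\ZZ^k:\rr\cdot g=0\}.
\]
We first record two constraints. Let $\Lambda$ be row-finite with no sources. For $g\in\ZZ^k$, let $\Sigma_g$ be the set of $\beta$ for which $C^*(\Lambda)$ has a KMS$_\beta$ state that is nonzero on some $t_\mu t_\nu^*$ with $d(\mu)-d(\nu)=g$.

Two applications of the KMS condition show that $\Sigma_g\subset\{0\}$ unless $g\in H$. Also, $\Sigma_g$ is an $F_\sigma$ set. To see this, fix $\mu$, $\nu$ and $N$, and consider the $\beta$ for which some positive functional $\phi$ of norm at most $1$ satisfies the KMS$_\beta$ condition and $|\phi(t_\mu t_\nu^*)|\geq1/N$. These $\beta$ form a closed set by weak* compactness, and $\Sigma_g$ is a countable union of such sets. The next theorem says that there are no further constraints on how the group of periods can vary.

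\begin{thm}\label{realise}
Let $\beta_0>0$. For each $\beta>\beta_0$ let $H_\beta$ be a subgroup of $H$, and suppose that $\{\beta>\beta_0:g\in H_\beta\}$ is an $F_\sigma$ set for each $g\in H$. Put $H_{\beta_0}=\{0\}$. Then there is a strongly connected row-finite $k$-graph $\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] The algebra $C^*(\Lambda)$ is simple, and has no KMS$_\beta$ states for $\beta<\beta_0$.
\item[(b)] For $\beta\geq\beta_0$, all KMS$_\beta$ states of $C^*(\Lambda)$ have the same vertex vector $m_\beta$, and $\Per(m_\beta)=H_\beta$. Thus the simplex of KMS$_\beta$ states is isomorphic to the simplex of probability measures on $\widehat{H_\beta}$.
\end{enumerate}
\end{thm}

We will let $H$ act on a directed graph, so that the number of edges of a typical path which are moved by $g$ is governed by the Borel-Cantelli lemmas. The first lemma supplies the probabilities. In both lemmas, $\theta_0>0$, $T=(\theta_0,\infty)$, and $(K_\theta)_{\theta\in T}$ is a family of subgroups of a finitely generated free abelian group $K$, such that each set $\{\theta:g\in K_\theta\}$ is $F_\sigma$.

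\begin{lem}\label{series}
There are finite-index subgroups $L_n\subset K$ and compactly supported continuous functions $f_n:T\to[0,1]$, for $n\geq1$, such that every finite-index subgroup occurs among the $L_n$, and
\[
\sum_{\{n:\,g\notin L_n\}}f_n(\theta)<\infty\iff g\in K_\theta\qquad\text{for }g\in K,\ \theta\in T.
\]
\end{lem}

\begin{proof}
Let $L^1,L^2,\dots$ list the finite-index subgroups of $K$, each infinitely often, and let $Q_1\subset Q_2\subset\cdots$ be finite sets with union $K$. Write $\{\theta:g\in K_\theta\}$ as an increasing union of relatively closed sets $C_{g,j}\subset T$. The sets
\[
O_j=T\setminus\bigcup_{g\in Q_j\setminus L^j}C_{g,j}
\]
are open, so we can write $1_{O_j}=\sum_{i\geq1}f_{j,i}$ with $f_{j,i}\geq0$ continuous and compactly supported. Let $(L_n,f_n)$ enumerate the pairs $(L^j,f_{j,i})$. Then the series in the statement counts the $j$ for which $g\notin L^j$ and $\theta\in O_j$.

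If $g\in K_\theta$, then for large $j$ we have $g\in Q_j$ and $\theta\in C_{g,j}$, and such $j$ are not counted. If $g\notin K_\theta$, then since $K/K_\theta$ is residually finite, there is a finite-index subgroup $L\supset K_\theta$ with $g\notin L$. Each of the infinitely many $j$ with $L^j=L$ is counted, because $\theta\in C_{g',j}$ implies $g'\in K_\theta\subset L$.
\end{proof}

When $K$ acts on the edges of a directed graph and $z$ is an infinite path, we write $\Stab(z)$ for the group of $g\in K$ which fix all but finitely many edges of $z$.

\begin{lem}\label{graph}
Put $K_{\theta_0}=\{0\}$. There are a row-finite directed graph $E$, with vertex matrix $A$, and an action of $K$ on its edges preserving ranges and sources, such that:
\begin{enumerate}
\item[(a)] for any two vertices $u,u'$, we have $A^N(u,u')>0$ for all large $N$;
\item[(b)] the equation $Am=e^\theta m$ has a nonzero solution $m\geq0$ if and only if $\theta\geq\theta_0$, and the solution is then strictly positive, summable, and unique up to a scalar;
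\item[(c)] for $\theta\geq\theta_0$, the measure $M$ on $E^\infty$ with $M(Z(\lambda))=e^{-\theta|\lambda|}m(s(\lambda))$ satisfies $\Stab(z)=K_\theta$ for almost all $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi=e^{-\theta}$ and $\xi_0=e^{-\theta_0}<1$. Take $L_n$ and $f_n$ from Lemma~\ref{series}, and let $\iota_n=[K:L_n]$. Extended by zero, $f_n$ is a continuous function of $\xi/(1+\xi)\in[0,1]$. Approximating it by a Bernstein polynomial, and then approximating the coefficients by rationals, gives integers $N_n\geq1$, $b_n\geq n$ and $0<h_{n,a}<b_n$ such that
\begin{equation}\label{pn}
p_n(\xi):=\sum_{a=0}^{N_n}\frac{h_{n,a}}{b_n}\binom{N_n}{a}\frac{\xi^a}{(1+\xi)^{N_n}}
\end{equation}
satisfies $|p_n(\xi)-f_n(\theta)|\leq2^{-n}$ for $\theta\in T$. Put
\[
R_n(\xi)=\iota_nb_n\xi(1+\xi)^{N_n},\qquad\Pi_n=R_1\cdots R_n,\qquad\Pi_0=1.
\]

Next we choose integers $\ell_n\geq n$ and $D_n\geq1$ such that the functions $F_n(\xi)=D_n\xi^{\ell_n+1}\Pi_n(\xi)$ satisfy $\sum_{n\geq1}F_n(\xi_0)=1$. We do this inductively. If $\delta=1-\sum_{1\leq j<n}F_j(\xi_0)>0$, we take $\ell_n$ so large that $\xi_0^{\ell_n+1}\Pi_n(\xi_0)<\delta/2$, and then choose $D_n$ so that $F_n(\xi_0)\in[\delta/2,\delta)$. The sum $F=\sum_nF_n$ then satisfies $F(\xi)<1$ for $\xi<\xi_0$, and $F(\xi)>1$ for $\xi>\xi_0$.

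The vertices of $E$ are the pairs $(0,a)$ for $a\geq0$, and $(n,a)$ for $n\geq1$ and $0\leq a\leq N_n$. We write $v_n=(n,0)$. The nonzero entries of $A$ are
\begin{align*}
A\big((n,a),(n,a-1)\big)&=1&&(n\geq0,\ a\geq1),\\
A\big(v_{n-1},(n,a)\big)&=\iota_nb_n\tbinom{N_n}{a}&&(n\geq1),\\
A\big(v_n,(0,\ell_n)\big)&=D_n&&(n\geq1).
\end{align*}
We call edges of the third kind \emph{return edges}. Among the edges with range $v_{n-1}$ and source $(n,a)$, choose $h_{n,a}\binom{N_n}{a}$ disjoint sets of size $\iota_n$, and call their members \emph{special}. Identify each of these sets with $K/L_n$, and let $K$ act on it by translation. Let $K$ fix all other edges.

Since $\ell_n\to\infty$, the graph is strongly connected. Since $N_1\geq1$, there are cycles of two consecutive lengths at $v_0$. This gives (a).

The equation $m=\xi Am$ says that $m(n,a)=\xi^am(v_n)$, that $m(v_0)=R_1(\xi)m(v_1)$, and that $m(v_n)=R_{n+1}(\xi)m(v_{n+1})+D_n\xi^{\ell_n+1}m(v_0)$ for $n\geq1$. The last two conditions are equivalent to
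\begin{equation}\label{solve}
\Pi_n(\xi)m(v_n)=m(v_0)\Big(1-\sum_{1\leq j<n}F_j(\xi)\Big)\quad\text{for all }n.
\end{equation}
So there is a nonzero solution $m\geq0$ exactly when $F(\xi)\leq1$, and it is then strictly positive and determined by $m(v_0)$. Normalise it so that $m(v_0)=1$. Since $R_n(\xi)\geq n\xi$, the sum of its entries is at most $(1-\xi)^{-1}\sum_n(n!\,\xi^n)^{-1}<\infty$. This gives (b).

By uniqueness and Proposition~\ref{measures}, $M$ is ergodic. Since $\Stab(z)$ is shift-invariant, it suffices to compute it on a set of positive measure. Let $Y$ be the set of $z\in Z(v_0)$ which contain no return edge. By \eqref{solve}, $M(Y)=\lim_n\Pi_n(\xi)m(v_n)=1-F(\xi)$. In the same way, if $\lambda\in v_0E^*v_n$ contains no return edge, then
\[
M(Y\cap Z(\lambda))=\xi^{|\lambda|}\,\Pi_n(\xi)^{-1}(1-F(\xi)).
\]

Suppose that $\theta>\theta_0$. Then $M(Y)>0$. The last formula shows that, conditionally on $Y$, the edges of $z$ with ranges $v_0,v_1,\dots$ are independent, and that a given edge with range $v_{n-1}$ and source $(n,a)$ has probability $\xi^{a+1}/R_n(\xi)$. So the edge with range $v_{n-1}$ is special with probability $p_n(\xi)$, and $g$ moves it exactly when it is special and $g\notin L_n$. The two Borel-Cantelli lemmas, together with \eqref{pn} and Lemma~\ref{series}, give $\Stab(z)=K_\theta$ for almost all $z\in Y$.

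Finally, suppose that $\theta=\theta_0$. On $Z(v_0)$, the measure $M$ is the law of an irreducible Markov chain on $E$ in which every edge has positive transition probability. This chain is recurrent because $M(Y)=0$. So almost every $z$ contains every edge infinitely often. Each $g\neq0$ lies outside some $L_n$, and hence moves some edge. Thus $\Stab(z)=\{0\}$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realise}]
We use Elliott's theorem that totally ordered abelian groups are ultrasimplicial \cite{Ell}: any finitely many positive elements lie in the monoid generated by some linearly independent positive elements. Applied to $\rr\cdot\ZZ^k\subset\RR$, it gives a basis $\omega_1,\dots,\omega_l>0$ of this group in which each $\rr_i$ has nonnegative coordinates. So there is a surjective homomorphism $\pi:\ZZ^k\to\ZZ^l$ with kernel $H$ such that
\[
\pi(\NN^k)\subset\NN^l\quad\text{and}\quad\rr\cdot n=\omega\cdot\pi(n).
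\]
(If $\rr=\one$, then $l=1$ and $\pi(n)=|n|$.) Surjectivity implies that $\pi(\one)$ has strictly positive entries. Since $\ZZ^k/H$ is free, there is a homomorphism $\varrho:\ZZ^k\to H$ which is the identity on $H$.

Let $E_1$ be the graph from Lemma~\ref{graph} for $K=H$, $\theta_0=\beta_0\omega_1$ and $K_{\beta\omega_1}=H_\beta$. For $2\leq j\leq l$, let $E_j$ be the graph for $K=\{0\}$ and $\theta_0=\beta_0\omega_j$. Let $\Delta$ be the product $l$-graph $E_1^*\times\dots\times E_l^*$, with $H$ acting on the first factor. We define
\[
\Lambda=\{(\eta,n)\in\Delta\times\NN^k:d(\eta)=\pi(n)\},\qquad(\eta,n)(\eta',n')=\big(\eta\,(\varrho(n)\cdot\eta'),\,n+n'\big),
\]
with $d(\eta,n)=n$, and with the range and source of $\eta$. Since $H$ acts by automorphisms which fix the vertices, this is a category, and it inherits the factorisation property from $\Delta$. So $\Lambda$ is a row-finite $k$-graph with vertex matrices $A_\Lambda^n=A_\Delta^{\pi(n)}$. It is strongly connected by Lemma~\ref{graph}\,(a), applied to the degrees $N\pi(\one)$.

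Suppose that $m\geq0$ satisfies $B_im=m$ for all $i$. Then $A_\Delta^am=e^{\beta\omega\cdot a}m$ for $a\in\pi(\NN^k)$. For any $a\in\NN^l$ there is $a'\in\pi(\NN^k)$ with $a+a'\in\pi(\NN^k)$, so the same equation holds for all $a\in\NN^l$. Thus, as a function of its $j$th variable, $m$ solves the equation in Lemma~\ref{graph}\,(b) for $E_j$ and $\theta=\beta\omega_j$. It follows that $m=0$ if $\beta<\beta_0$. For $\beta\geq\beta_0$, the solutions are the multiples of the tensor product of the solutions for the $E_j$. This vector is summable, and we let $m_\beta$ be its normalisation. By \eqref{CK}, the KMS$_\beta$ states of $C^*(\Lambda)$ are the weights with vertex vector $m_\beta$. Since $m_\beta$ is extreme, Theorem~\ref{main} applies to it.

It remains to compute $\Per(m_\beta)$. The formula $x(0,n)=(z(0,\pi(n)),n)$ identifies $x\in\Lambda^\infty$ with $z=(z_1,\dots,z_l)\in\prod_jE_j^\infty$. Comparing values on cylinders shows that $M_{m_\beta}$ is a multiple of the product of the measures in Lemma~\ref{graph}\,(c). Under this identification, $\sigma^nx$ corresponds to $(-\varrho(n))\cdot\sigma^{\pi(n)}z$. If $g=p-q\in H$, then $\pi(p)=\pi(q)$, and so $\sigma^px=\sigma^qx$ if and only if $g$ fixes $\sigma^{\pi(p)}z$. Therefore
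\[
\Per(x)\cap H=\Stab(z_1),
\]
which equals $H_\beta$ almost everywhere. Since $\beta\neq0$, Theorem~\ref{main}\,(a) gives $\Per(m_\beta)\subset H$. Hence $\Per(m_\beta)=H_\beta$, and (b) follows from Theorem~\ref{main}\,(b).

At $\beta_0$, every $Z(v)$ has positive measure and almost every path has $\Per(x)=\{0\}$. So every vertex is the range of an aperiodic infinite path. Strongly connected graphs are cofinal, and hence $C^*(\Lambda)$ is simple by \cite[Proposition~4.8]{KP}.
\end{proof}

\begin{ex}
Take $k=2$ and $\rr=(1,1)$, so that $H\cong\ZZ$. Given an $F_\sigma$ set $S\subset(1,\infty)$, let $H_\beta=H$ for $\beta\in S$ and $H_\beta=\{0\}$ otherwise. We obtain a simple $2$-graph algebra with a circle of extreme KMS$_\beta$ states for $\beta\in S$, and a unique KMS$_\beta$ state for $\beta\in[1,\infty)\setminus S$. For $S=(2,\infty)$, the gauge symmetry is spontaneously broken at all low temperatures, so \cite[Theorem~5.1]{aHLRS} does not extend to infinite graphs. We could equally take $S$ to be the set of rationals greater than $1$. In all these examples $\Per\Lambda=\{0\}$, so the conclusion $\Per(m)=\Per\Lambda$ of Theorem~\ref{critical}\,(c) can fail without recurrence, even when $C^*(\Lambda)$ admits only one normalised vertex vector.
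\end{ex}

\begin{rmk}
Wild dependence of the KMS simplex on $\beta$ has long been known for specially constructed dynamics \cite{BEK}. In Theorem~\ref{realise} the dynamics is a prescribed subgroup of the gauge action, and the dependence comes entirely from breaking that action. Our graph combines the pullbacks of \cite{KP} with the crossed-product graphs of \cite{FPS}. The return edges are in the spirit of Thomsen's examples of directed graphs \cite{Th}, and the use of sparse permutations is reminiscent of the rank-two Bratteli diagrams of \cite{PRRS}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ALN} Z. Afsar, N.S. Larsen and S. Neshveyev, KMS states on Nica-Toeplitz $C^*$-algebras, \emph{Comm. Math. Phys.} \textbf{378} (2020), 1875--1929.

\bibitem{BEK} O. Bratteli, G.A. Elliott and A. Kishimoto, The temperature state space of a $C^*$-dynamical system, I, \emph{Yokohama Math. J.} \textbf{28} (1980), 125--167.

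\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics II}, second edition, Springer, Berlin, 1997.

\bibitem{C1} J. Christensen, Symmetries of the KMS simplex, \emph{Comm. Math. Phys.} \textbf{364} (2018), 357--383.

\bibitem{C2} J. Christensen, KMS states on the Toeplitz algebras of higher-rank graphs, arXiv:1805.09010.

\bibitem{C3} J. Christensen, The structure of KMS weights on \'etale groupoid $C^*$-algebras, arXiv:2005.01792.

\bibitem{Ell} G.A. Elliott, On totally ordered groups, and $K_0$, in \emph{Ring Theory (Waterloo, 1978)}, Lecture Notes in Math., vol.~734, Springer, Berlin, 1979, pages 1--49.

\bibitem{FGLP} C. Farsi, E. Gillaspy, N.S. Larsen and J.A. Packer, Generalized gauge actions on $k$-graph $C^*$-algebras: KMS states and Hausdorff structure, arXiv:1807.08665.

\bibitem{FMY} C. Farthing, P.S. Muhly and T. Yeend, Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach, \emph{Semigroup Forum} \textbf{71} (2005), 159--187.

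\bibitem{FPS} C. Farthing, D. Pask and A. Sims, Crossed products of $k$-graph $C^*$-algebras by $\ZZ^l$, \emph{Houston J. Math.} \textbf{35} (2009), 903--933.

\bibitem{FaHR} J. Fletcher, A. an Huef and I. Raeburn, A program for finding all KMS states on the Toeplitz algebra of a higher-rank graph, arXiv:1801.03189.

\bibitem{aHKR} A. an Huef, S. Kang and I. Raeburn, KMS states on the operator algebras of reducible higher-rank graphs, \emph{Integral Equations Operator Theory} \textbf{88} (2017), 91--126.

\bibitem{aHLRS} A. an Huef, M. Laca, I. Raeburn and A. Sims, KMS states on $C^*$-algebras associated to higher-rank graphs, \emph{J. Funct. Anal.} \textbf{266} (2014), 265--283.

\bibitem{aHLRS2} A. an Huef, M. Laca, I. Raeburn and A. Sims, KMS states on the $C^*$-algebra of a higher-rank graph and periodicity in the path space, \emph{J. Funct. Anal.} \textbf{268} (2015), 1840--1875.

\bibitem{Kak} E.T.A. Kakariadis, Applications of entropy of product systems: higher-rank graphs, arXiv:2001.08462.

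\bibitem{KP} A. Kumjian and D. Pask, Higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{6} (2000), 1--20.

\bibitem{N} S. Neshveyev, KMS states on the $C^*$-algebras of non-principal groupoids, \emph{J. Operator Theory} \textbf{70} (2013), 513--530.

\bibitem{PRRS} D. Pask, I. Raeburn, M. R{\o}rdam and A. Sims, Rank-two graphs whose $C^*$-algebras are direct limits of circle algebras, \emph{J. Funct. Anal.} \textbf{239} (2006), 137--178.

\bibitem{RS} I. Raeburn and A. Sims, Product systems of graphs and the Toeplitz algebras of higher-rank graphs, \emph{J. Operator Theory} \textbf{53} (2005), 399--429.

\bibitem{Th} K. Thomsen, KMS weights on graph $C^*$-algebras, \emph{Adv. Math.} \textbf{309} (2017), 334--391.

\bibitem{VJ} D. Vere-Jones, Ergodic properties of nonnegative matrices I, \emph{Pacific J. Math.} \textbf{22} (1967), 361--386.

\bibitem{Y} T. Yeend, Groupoid models for the $C^*$-algebras of topological higher-rank graphs, \emph{J. Operator Theory} \textbf{57} (2007), 95--120.

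\end{thebibliography}
\end{document}
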